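# Identification in IV models with many weak instruments and partly unknown clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how accurately the coefficient in an instrumental variable model with many weak instruments can be estimated when the clusters are known, partly known or unknown. Each observation may depend on a declared set of observations and on up to $m$ undeclared ones. For every matrix of instruments, every matrix of controls and every instrument strength, the minimax error is characterised by a semidefinite program. A weighted jackknife estimator attains it under two moments. The bounds match up to constants when $m=0$ or $m$ is a power of the sample size $n$, and up to a factor $\log n/\log m$ once $m$ exceeds a multiple of $\log n$. With $k$ instruments and known clusters of moderate leverage, the concentration parameter must outgrow $\sqrt k$. With unknown links the threshold is roughly $\min\{\sqrt{km},k\}$ for Gaussian instruments. In judge and other saturated designs it is $k$, so that no estimator improves on the rate of two-stage least squares. Unknown clusters of size two already impose this threshold on tests, even when the data are in fact independent.

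## 1 Introduction

Jackknifing makes it possible to use instrumental variables (IVs) that are too weak for two-stage least squares (2SLS). With $k$ instruments and concentration parameter $\mu^2$, 2SLS needs $\mu^2/k\to\infty$, whereas the jackknife IV estimator (JIVE) needs only $\mu^2/\sqrt k\to\infty$ (Chao and Swanson, 2005; Chao et al., 2012). The gain comes from deleting every product of errors that has nonzero mean, so it requires knowing which errors are dependent.

Ligtenberg (2025) carries out this deletion for clustered data. Extending Mikusheva and Sun (2022), he also shows that a suitably weighted $\mu^2$ must outgrow $\sqrt k$ when the errors are Gaussian with known covariance. His analysis takes the clusters as given. In applications they are a judgement: cases reach judges in unrecorded batches, and genetic samples contain unrecorded relatives. With few instruments a wrong judgement distorts the standard error. With many instruments it also biases the estimator. This paper asks how much identification survives.

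I answer this question for arbitrary instruments and controls. The researcher declares some pairs of observations as possibly dependent. Each observation may in addition be linked to $m$ others that the researcher cannot name. Theorems 1 and 2 show that the best attainable error is the value of a program that can be computed from the design, and that an estimator of the form $X'Ay/X'AX$ attains it. This yields a necessary and sufficient condition for consistent estimation, and a confidence set that is valid in finite samples at any instrument strength. Three leading cases are the following.

| Dependence | Design | $\mu^2$ must outgrow |
|---|---|---|
| Known clusters | Cluster leverage bounded away from one | $\sqrt k$ |
| $m$ unknown links | Gaussian instruments | $\min\{\sqrt{km},k\}$, up to logarithms |
| $m$ unknown links | Judge or other saturated design | $k$ |

The main difficulty is the lower bound. Sparse covariance matrices do not form a convex set. Averaging over unknown links gives a dense matrix that resembles a first stage, but the resulting mixture is not Gaussian, so higher-order statistics might tell the two apart. I give two constructions in which no statistic can.

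The closest work develops jackknife methods for a known dependence structure. Frandsen, Leslie and McIntyre (2025) and Wu, Shi and Guo (2026) study the cluster JIVE. Ligtenberg and Woutersen (2024) treat multiway clustering, and Huo, Wu and Guo (2026) allow more instruments than observations. Mikusheva, Sølvsten and Jing (2025) and Kolesár, Min, Wang and Zhang (2026) allow many controls. These papers analyse particular procedures and require the dependent pairs to be specified. The results here compare all procedures, impose no condition on leverage or on the number of controls, and allow the specification to be incomplete.

A second literature studies unknown dependence when the parameter and the moment conditions are of low dimension. It includes Song (2016), Leung (2022) and Bai, Choi and Liao (2024), and the tests for the level of clustering of MacKinnon, Nielsen and Webb (2023). The issue there is the variance of an estimator. Here it is identification itself.

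The proofs borrow several ideas. Pairing a bias-aware procedure with a least favourable pair by convex duality goes back to Donoho (1994); see also Armstrong and Kolesár (2018) and, for quadratic statistics, Juditsky and Nemirovski (2020). The first construction combines entrywise sparsification (Achlioptas and McSherry, 2007) with moment matching (Lepski, Nemirovski and Spokoiny, 1999; Cai and Low, 2011). The second uses the positivity of matching polynomials (Heilmann and Lieb, 1972; Shearer, 1985).

Section 2 sets up the model and states the lower bound. Section 3 gives the estimator and the confidence set. Section 4 treats unknown clusters of size two, Section 5 evaluates the bounds in leading designs, and Section 6 concludes. Proofs are in the appendix.

I write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_F$ for the Euclidean, spectral and Frobenius norms, and $\langle A,B\rangle=\operatorname{tr}(A'B)$. The order $\preceq$ is the positive semidefinite order, and TV is total variation distance. The letters $c$ and $C$ denote positive constants, absolute unless stated otherwise.

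## 2 Model

Consider
$$
y=X\beta+W\gamma+\varepsilon,\qquad X=Z\Pi+W\zeta+\eta, \tag{1}
$$
with $y,X\in\mathbb R^n$ and scalar $\beta$. The instruments $Z$ and controls $W$ are fixed, and all coefficients are unrestricted. Let $M$ project on the orthogonal complement of the columns of $W$. Let $\mathcal L$ be the column space of $MZ$, with dimension $k\ge1$ and projection matrix $P$. The first-stage signal is $\theta=MZ\Pi\in\mathcal L$.

The researcher specifies an integer $m\ge0$ and two disjoint symmetric sets of pairs of observations. The set $\mathcal D$ of *declared* pairs contains all pairs $(i,i)$. The set $\mathcal C$ of *candidate* pairs contains those where an undeclared link might occur. Let $e=(\varepsilon',\eta')'$.

**Assumption A1.** *There is an unknown symmetric set $\mathcal H\subset\mathcal C$ that gives each observation at most $m$ neighbours. Call the pairs in $\mathcal D\cup\mathcal H$ linked. Then:*

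*(i) $e=\sum_{s\ge0}e_s$ is a finite sum of independent mean-zero vectors;*

*(ii) $e_0$ is Gaussian and uncorrelated across unlinked observations;*

*(iii) each $e_s$ with $s\ge1$ has an arbitrary distribution and vanishes outside a fixed set of pairwise linked observations;*

*(iv) $\operatorname{var}(e)\preceq I_{2n}$.*

The assumption covers independent clusters with arbitrary within-cluster distributions, multiway error components, and Gaussian spatial or network dependence. Known clusters correspond to $m=0$. Entirely unknown clusters of size at most $m+1$ are covered by declaring only the diagonal and letting all other pairs be candidates. Doubt between a fine and a coarse partition is expressed by declaring the first and taking the candidates from the second.

Item (iv) fixes the units. If the clusters are known and the bound on cluster $g$ is $I_2\otimes V_g$, one can premultiply its data by $V_g^{-1/2}$. Without controls, $\|\theta\|^2$ then becomes Ligtenberg's concentration parameter $\Pi'Z'V^{-1}Z\Pi$. I write $\mathcal P_m(\mu)$ for the distributions that satisfy (1) and A1 with $\|\theta\|\ge\mu$.

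To define the rate, let $\mathcal B_m$, for real $m\ge0$, be the set of $n\times n$ matrices $B$ that vanish outside $\mathcal D\cup\mathcal C$ and satisfy
$$
\|B\|_2\le1,\qquad \max_i\sum_{j:(i,j)\in\mathcal C}|B_{ij}|\le\sqrt m,\qquad \max_i\sum_{j:(i,j)\in\mathcal C}|B_{ji}|\le\sqrt m .
$$
Define the norm
$$
N_m(A)=\|A\|_F+\max_{B\in\mathcal B_m}\langle A,B\rangle .
$$
Its first term bounds the noise in $\eta'A\varepsilon$ and its second term bounds the bias. With $\mathcal A=\{A:A=MAM\}$, put
$$
\delta_m(\mu)=\min_{A\in\mathcal A:\ N_m(A)\le1}\ \max_{\theta\in\mathcal L:\ \|\theta\|=\mu}\ \frac{1+\|A'\theta\|^2}{\max\{\theta'A\theta,0\}}, \tag{2}
$$
$$
R_m=\min\{N_m(A):A\in\mathcal A,\ \theta'A\theta\ge\|\theta\|^2\text{ for all }\theta\in\mathcal L\}. \tag{3}
$$

Problem (3) is a semidefinite program. If $U$ is an orthonormal basis of $\mathcal L$, the maximum in (2) is at most $\Delta$ exactly when
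$$
U'\{\Delta(A+A')/2-AA'\}U\succeq\mu^{-2}I .
$$
Hence (2) is solved by bisection over semidefinite programs. Lemma A.2 shows that $\sqrt k\le R_m\le2k$, and that $\delta_m(\mu)\to0$ if and only if $\mu^2/R_m\to\infty$.

**Theorem 1.** *There are absolute constants $c,C_0,n_0$ such that the following holds for $n\ge n_0$. Suppose that $m=0$ or $C_0\log n\le m\le n$. Put $J=1$ in the first case and $J=\lceil6\log n/\log m\rceil$ in the second. Then for all $Z,W,\mathcal D,\mathcal C$, all $\mu>0$ and every estimator $\hat\beta$,*
$$
\sup_{\mathcal P_m(\mu)}\Pr\Big(|\hat\beta-\beta|\ge c\min\{\delta_{m/J^2}(\mu),1\}\Big)\ge0.45 .
$$
*The bound holds already for Gaussian errors, and $\delta_{m/J^2}(\mu)\ge\delta_m(\mu)/J$.*

*Proof.* See Appendix A.2.

The proof finds two priors, with different values of $\beta$, under which the data have almost the same distribution. The bound therefore also applies to tests and confidence sets. It covers procedures that try to learn the links from the data.

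## 3 Weighted jackknife IV

For $A\in\mathcal A$ and $\alpha\in(0,1)$, define
$$
\hat\beta_A=\frac{X'Ay}{X'AX},\qquad
CS_\alpha(A)=\Big\{\beta_0:\ |X'A(y-X\beta_0)|\le\sqrt{3/\alpha}\,\|A'X\|+\frac8\alpha N_m(A)\Big\}.
$$
The choice $A=P$ gives 2SLS. Without controls, deleting the diagonal or the cluster blocks of $P$ gives JIVE or the cluster JIVE.

**Theorem 2.** *Let $m\ge0$ be any integer.*

*(i) Under A1, $CS_\alpha(A)$ covers $\beta$ with probability at least $1-\alpha$, for every $A\in\mathcal A$ and every $\Pi$.*

*(ii) Suppose that $\delta=\delta_m(\mu)\le(\alpha/12)^2$. Let $A_*$ attain (2) and put $A=A_*+(12/\alpha)^2\delta A_*'A_*$. Under every distribution in $\mathcal P_m(\mu)$, with probability at least $1-\alpha$, both $|\hat\beta_A-\beta|$ and the length of $CS_\alpha(A)$ are at most $C\alpha^{-3}\delta$.*

*(iii) Let $A_0$ be a symmetric solution of (3) and put $A=A_0+A_0^2/R_m$. If $\mu^2/R_m\to\infty$, then $\hat\beta_A-\beta=O_p(\sqrt{R_m}/\mu)$ uniformly over $\mathcal P_m(\mu)$.*

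*Proof.* See Appendix A.3.

The weights in (ii) are tuned to a target strength $\mu$, but coverage does not depend on the target being right. The weights in (iii) do not involve $\mu$. Combining the two theorems gives the characterisation.

**Corollary 3.** *Suppose that $m=0$, or that $n^\epsilon\le m\le n$ for a fixed $\epsilon>0$. For any sequence of designs, $\beta$ can be estimated consistently, uniformly over $\mathcal P_m(\mu)$, if and only if*
$$
\mu^2/R_m\to\infty .
$$
*In that case the minimax rate of convergence in probability is $\delta_m(\mu)$.*

*Proof.* Here $J$ is bounded, and $\delta_m(\mu)\ge R_m/\mu^2$ by Lemma A.2. Apply Theorems 1 and 2. ∎

## 4 Unknown clusters of size two

Theorem 1 does not cover small positive $m$, and its least favourable links need not form a partition. The next result uses ordinary clusters, each with at most two observations. It also shows that the cost of not knowing the clusters is incurred even when there are none.

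Let $\mathcal D$ be the diagonal. Define $\bar R$ as the largest trace of a matrix $K=PKP\succeq0$ that can be written as $K=B+F$ with $B\in\mathcal B_1$ and $\|F\|_F\le1$.

**Theorem 4.** *For every $\epsilon>0$ there is $c>0$ such that the following holds for all large $n$. Suppose that $\max_iP_{ii}\le1/\log n$ and $0<|\beta_1-\beta_0|\le1$. Let a test of $\beta=\beta_0$ have size at most $\alpha$, over all $\Pi$ and all errors that satisfy A1 with independent clusters of size at most two. Then its power is at most $\alpha+\epsilon$ under some distribution that satisfies A1 and has independent observations, $\beta=\beta_1$ and $\|\theta\|^2\ge c\bar R$.*

*If there are no controls, then $\bar R\ge R_1$.*

*Proof.* See Appendix A.4.

Since $R_m\le\sqrt m\,R_1$, Theorems 2 and 4 identify $R_1$ as the threshold, up to constants, for unknown clusters of bounded size in designs without controls that meet the leverage condition. Theorem 4 applies to any overall testing procedure. A preliminary test for the level of clustering therefore cannot avoid the loss.

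## 5 Leading designs

**Corollary 5.**

*(i) Suppose that there are no controls, $m=0$, and $\mathcal D$ consists of the pairs within known clusters. If the cluster blocks of $P$ have spectral norm at most $1-c_0$ for a fixed $c_0>0$, then*
$$
\delta_0(\mu)\asymp\frac1\mu+\frac{\sqrt k}{\mu^2}.
$$
*If instead each instrument is nonzero in only one cluster, then $R_0\ge k$.*

*(ii) Suppose that every pair is declared or a candidate, and that $m\ge1$. With $\omega=\max_i\sum_j|P_{ij}|$,*
$$
R_m\ge k\min\{1,\sqrt m/\omega\}.
$$
*Call the design saturated if the columns of $(W,Z)$ span the indicators of a partition of the sample, and the same holds for $W$ or there are no controls. In a saturated design*
$$
\delta_m(\mu)\asymp\frac1\mu+\frac k{\mu^2}.
$$

*(iii) Suppose in addition to the first sentence of (ii) that there are no controls and $\mathcal D$ is the diagonal. If $P_{ii}\le\min\{Ck/n,1/2\}$ and $|P_{ij}|\le\lambda\sqrt k/n$ for all $i\ne j$ and some $\lambda\ge1$, then*
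$$
\min\{k,\sqrt{km}\}\lesssim R_m\lesssim\min\{k,\lambda\sqrt{km}\}.
$$

*Proof.* See Appendix A.5.

Whenever they tend to zero, the rate in (i) is attained by the cluster JIVE and the rate in (ii) by 2SLS. Part (i) thus shows that the cluster jackknife is rate optimal among all estimators when the clusters are right and their leverage is moderate.

Part (ii) covers judge designs with nested strata and fully interacted discrete instruments. If $m\ge\log^2n$, then $m/J^2\ge1$ for large $n$, so Theorem 1 loses no logarithm. No estimator then improves on the rate of 2SLS, and consistency requires $\mu^2/k\to\infty$. Theorem 4 gives the threshold $k$ for tests already with $m=1$, because $\bar R\ge k/\omega\ge k/2$. In these designs, identification with $\mu^2\ll k$ rests entirely on assumptions about which observations are independent.

Part (iii) shows that other designs are far less fragile. For independent standard normal instruments with $\log n\le k\le n/4$, its conditions hold with probability tending to one for $\lambda=C\sqrt{\log n}$. Unknown links then act roughly as if they multiplied the number of instruments by $m$.

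The weights can matter by a power of $k$. Duplicate every row of a design as in (iii), as happens with undeclared twins. JIVE then has a worst-case bias term of order $k$. Deleting the twins' entries of $P$ as well restores the bound of order $\lambda\sqrt{km}$. This resembles the removal of close relatives in genetics (Yang et al., 2010).

## 6 Conclusion

This paper characterised the minimax error in IV models with many weak instruments, for arbitrary designs and for clusters that may be partly or wholly unknown. A weighted jackknife estimator is optimal. The familiar threshold $\sqrt k$ depends on knowing the dependence structure, and in saturated designs a small amount of ignorance raises it to $k$.

The results have limits. The constants are not sharp, and the confidence set is conservative. It needs the bound $m$ and the covariance bound as inputs. If only the individual variances are bounded, Theorem 2 applies after rescaling but need not be sharp. For $m$ between $C_0\log n$ and a power of $n$, I have not shown that the factor $J$ is necessary. For smaller positive $m$, the additional cost of unknown links is established only for tests, through Theorem 4.

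## Appendix A: Proofs

### A.1 Preliminary results

The set $\mathcal B_m$ is compact, convex, and closed under sign changes and transposition. If $Q\succeq0$, then $N_m(Q)\le2\operatorname{tr}Q$.

I also use a small-ball bound. If $\vartheta\sim N(0,K)$ with $K\neq0$, then $\mathrm E\,e^{-s\|\vartheta\|^2}\le(1+2s\operatorname{tr}K)^{-1/2}$. Markov's inequality with $s=1/(2x\operatorname{tr}K)$ gives
$$
\Pr(\|\vartheta\|^2\le x\operatorname{tr}K)\le2\sqrt x. \tag{4}
$$

**Lemma A.1.** *Under A1, both $\mathrm E|\eta'A\varepsilon|$ and $\mathrm E|\eta'A\eta|$ are at most $\sqrt2N_m(A)$.*

*Proof.* Write either form as $e'\bar Ae$, with $\bar A$ symmetric and $\|\bar A\|_F\le\|A\|_F$. Let $\Sigma_s=\operatorname{var}(e_s)$ and $\Sigma=\sum_s\Sigma_s$. The variable
$$
\sum_{s\ne t}e_s'\bar Ae_t+e_0'\bar Ae_0-\operatorname{tr}(\bar A\Sigma_0)
$$
has mean zero. Its variance is
$$
2\sum_{s\ne t}\operatorname{tr}(\bar A\Sigma_s\bar A\Sigma_t)+2\operatorname{tr}(\bar A\Sigma_0\bar A\Sigma_0)\le2\operatorname{tr}(\bar A\Sigma\bar A\Sigma)\le2\|A\|_F^2 .
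$$

The rest of $e'\bar Ae$ has expected absolute value at most
$$
|\operatorname{tr}(\bar A\Sigma_0)|+\sum_{s\ge1}\mathrm E|e_s'\bar Ae_s|=\operatorname{tr}(\bar A\Gamma),
\qquad
\Gamma=\pm\Sigma_0+\sum_{s\ge1}\mathrm E\big[\operatorname{sign}(e_s'\bar Ae_s)\,e_se_s'\big].
$$
Since $-\Sigma\preceq\Gamma\preceq\Sigma$, each $n\times n$ block of $\Gamma$ has spectral norm at most one. Each block also vanishes on unlinked pairs. Its rows and columns therefore have Euclidean norm at most one and at most $m$ nonzero candidate entries. By the Cauchy–Schwarz inequality the block belongs to $\mathcal B_m$. Hence $\operatorname{tr}(\bar A\Gamma)\le\max_{B\in\mathcal B_m}\langle A,B\rangle$. ∎

For $A\in\mathcal A$ we have $X'A(y-X\beta)=X'A\varepsilon=\theta'A\varepsilon+\eta'A\varepsilon$. With $S=\theta'A\theta$, Lemma A.1 gives
$$
\mathrm E|X'A\varepsilon|\le\|A'\theta\|+\sqrt2N_m(A),\qquad
\mathrm E|X'AX-S|\le\|A\theta\|+\|A'\theta\|+\sqrt2N_m(A). \tag{5}
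$$

**Lemma A.2.**

*(i) $\sqrt k\le R_m\le2k$ and $\delta_m(\mu)\ge\max\{2/\mu,R_m/\mu^2\}$.*

*(ii) If $\mu^2\ge R_m$, then $\delta_m(\mu)\le5\sqrt{R_m}/\mu$.*

*(iii) If $A$ is feasible in (3) and $\|A\|_2\le a$, then $\delta_m(\mu)\le2a/\mu+N_m(A)/\mu^2$.*

*(iv) For $J\ge1$, $\delta_m\le J\delta_{m/J^2}$ and $R_m\le JR_{m/J^2}$.*

*Proof.* (i) A matrix feasible in (3) has $k\le\langle A,P\rangle\le\sqrt k\|A\|_F$, and $P$ is feasible. The bound $2/\mu$ follows from $\theta'A\theta\le\mu\|A'\theta\|$. If $A_*$ attains (2), then $\delta_m(\mu)\mu^2A_*$ is feasible in (3).

(ii) Symmetrising does not increase $N_m$, so (3) has a symmetric solution $A_0$. Let $A=A_0+A_0^2/R_m$ and $S=\theta'A\theta$. Since $\|A_0\|_2\le\|A_0\|_F\le R_m$,
$$
N_m(A)\le3R_m,\qquad S\ge\|\theta\|^2+\|A_0\theta\|^2/R_m,\qquad \|A\theta\|^2\le4\|A_0\theta\|^2\le4R_mS. \tag{6}
$$
For $s=3\mu\sqrt{R_m}$, the matrix $A/s$ is feasible in (2). Its value is at most $s/\mu^2+4R_m/s\le5\sqrt{R_m}/\mu$.

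(iii) Use $A/s$ with $s=\max\{N_m(A),a\mu\}$.

(iv) The inclusion $\mathcal B_m\subset J\mathcal B_{m/J^2}$ gives $N_m\le JN_{m/J^2}$, which proves the second claim. For the first, divide the matrix that attains $\delta_{m/J^2}$ by $J$. ∎

### A.2 Proof of Theorem 1

**Lemma A.3.** *Let $J\ge1$ be an integer, $\rho>0$ and $|d|\le\rho/2$. There are mean-zero probability measures $\pi_0,\pi_1$ on $[-\rho,\rho]$ with the same first $J$ moments such that $\pi_0(\{0\})$ and $\pi_1(\{d\})$ are at least $1-2J|d|/\rho$.*

*Proof.* Let $q$ be a polynomial of degree at most $J$ with $|q|\le1$ on $[-\rho,\rho]$. Bernstein's inequality states that $|q'(x)|\le J(\rho^2-x^2)^{-1/2}$. Hence $|q(d)-q(0)|\le2J|d|/\rho$.

By the Hahn–Banach and Riesz theorems, the functional $q\mapsto q(d)-q(0)$ is represented by a signed measure $\nu^+-\nu^-$ on $[-\rho,\rho]$ with total variation at most $2J|d|/\rho$. Taking $q=1$ shows that $\nu^+$ and $\nu^-$ have the same mass $w\le J|d|/\rho$.

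Add a unit mass at $0$ to $\nu^+$ and a unit mass at $d$ to $\nu^-$. The two measures now have equal moments of orders $0,\dots,J$. Their common first moment is at most $w\rho$ in absolute value. Make it zero by adding to both the same mass, of size at most $w$, at $\rho$ or $-\rho$. Finally divide by the common total mass, which is at most $1+2w$. ∎

Each coordinate of $\mathbb R^{2n}$ belongs to one observation. I call an entry of a $2n\times2n$ matrix declared or a candidate if the corresponding pair of observations is. For symmetric $T$, let $Q(T)=N(0,I/8+T)$ if $\|T\|_2\le1/16$, and $Q(T)=N(0,I/8)$ otherwise.

**Lemma A.4.** *There are absolute constants $\tau_0,C_0$ such that the following holds for large $n$. Let $C_0\log n\le m\le n$ and $J=\lceil6\log n/\log m\rceil$. Let $D$ be a symmetric $2n\times2n$ matrix that vanishes outside the declared and candidate entries. Suppose that its candidate entries have absolute row sums at most $\tau_0\sqrt m/J$. Then there are random symmetric matrices $T_0,T_1$, supported on the candidate entries, with these properties:*

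*(a) with probability at least $1-1/n$, both have spectral norm at most $1/32$, and each of $T_0$ and $T_1-D$ has at most $m/2$ nonzero candidate entries in every row;*

*(b) $\mathrm{TV}\big(\mathrm E\,Q(T_0),\mathrm E\,Q(T_1)\big)\le4/n$.*

*Proof.* Put $\rho=1/(32\sqrt m)$. For each candidate entry $a<b$ with $|D_{ab}|\le\rho/2$, draw $(T_0)_{ab}\sim\pi_0$ and $(T_1)_{ab}\sim\pi_1$ from Lemma A.3 with $d=D_{ab}$, independently across entries. Set all other entries to zero, and extend by symmetry.

*Sparsity.* A row of $D$ has at most $64\tau_0m$ candidate entries larger than $\rho/2$ in absolute value. Among the randomly drawn entries of a row, the expected number at which $T_0\ne0$ is at most $64\tau_0m$. The same holds for the number at which $T_1\ne D$. For small $\tau_0$ and large $C_0$, Chernoff's inequality and a union bound give the sparsity claim in (a).

*Norm.* I use Corollary 3.12 and Remark 3.13 of Bandeira and van Handel (2016). They state that if a symmetric $d\times d$ matrix $T$ has independent, centred entries bounded by $\rho$, and $\sigma^2=\max_a\sum_b\operatorname{var}(T_{ab})$, then
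$$
\Pr(\|T\|_2\ge5\sigma+t)\le d\exp\{-t^2/(C\rho^2)\}.
$$
Both $\pi_0$ and $\pi_1$ have variance at most $2J|D_{ab}|\rho$, so $\sigma^2\le\tau_0/16$. For small $\tau_0$ and large $C_0$,
$$
\Pr(\|T\|_2>1/32)\le n^{-4}. \tag{7}
$$
This holds for $T_0$ and $T_1$, and for any matrix each of whose entries is taken from $T_0$, taken from $T_1$ or set to zero. This completes (a).

*Distance.* Pass from $T_0$ to $T_1$ by replacing one random entry at a time. Consider the step for entry $(a,b)$, and let $T^-$ be the current matrix with that entry set to zero. Condition on $T^-$ and suppose that $\|T^-\|_2\le1/32$.

For $|x|\le\rho$, let $f_x$ be the density of $Q(T)$ when the entry equals $x$. Its covariance is at least $I/16$, so $f_x$ is a convolution of the $N(0,I/16)$ density with a probability measure. Its characteristic function shows that $\partial_xf_x=\partial_a\partial_bf_x$. The $j$th derivative of the $N(0,1/16)$ density has $L^1$ norm at most $4^j\sqrt{j!}$, by orthogonality of the Hermite polynomials. Since $a\ne b$,
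$$
\|\partial_x^jf_x\|_{L^1}\le16^jj! .
$$
Thus $f_x$ differs from its Taylor polynomial of degree $J$ in $x$ by at most $(16\rho)^{J+1}\le m^{-J/2}\le n^{-3}$ in $L^1$. The polynomial has the same expectation under $\pi_0$ and $\pi_1$. Together with (7), the step changes the mixture by at most $n^{-3}+n^{-4}$ in TV. There are at most $2n^2$ steps, which proves (b). ∎

*Step 1: a least favourable first stage.* Write $m_*=m/J^2$ and $\Delta=\min\{\delta_{m_*}(\mu)/2,1\}$. Consider
$$
\Delta\langle A,K\rangle-\|K^{1/2}A\|_F^2
$$
on the compact convex sets $\{A\in\mathcal A:N_{m_*}(A)\le1\}$ and $\{K=PKP\succeq0:\operatorname{tr}K=\mu^2\}$. This function is concave in $A$ and linear in $K$. Since $\Delta<\delta_{m_*}(\mu)$, for each $A$ some $K=\theta\theta'$ makes it smaller than one. By the minimax theorem, a single $K$ makes it at most one for every $A$ in the set.

Apply this to $A/\max\{N_{m_*}(A),\|K^{1/2}A\|_F\}$. For every $A\in\mathcal A$ we obtain
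$$
\Delta\langle A,K\rangle\le2\Big(\max_{B\in\mathcal B_{m_*}}\langle A,B\rangle+\|A\|_F+\|K^{1/2}A\|_F\Big).
$$
The right side is the support function of a compact convex subset of $\mathcal A$. By separation,
$$
\Delta K=2(MBM+F),\qquad F=F_1+K^{1/2}F_2, \tag{8}
$$
where $B\in\mathcal B_{m_*}$, $F_1,F_2\in\mathcal A$ and $\|F_1\|_F,\|F_2\|_F\le1$. Taking spectral norms gives $\Delta\|K\|_2\le4+2\|K\|_2^{1/2}$. Since $\Delta\le1$, it follows that
$$
\Delta\|K\|_2^{1/2}\le4. \tag{9}
$$

*Step 2: the two priors.* Let $L=4\cdot10^4$ and draw $\theta\sim N(0,LK)$. By (4), $\|\theta\|\ge\mu$ with probability at least $0.99$. Let $h=\tau\Delta/L$, where $\tau$ is a small absolute constant. The signal $(\beta\theta',\theta')'$ in $(y',X')'$ has covariance
$$
S_\beta=L\begin{pmatrix}\beta^2K&\beta K\\ \beta K&K\end{pmatrix}.
$$
Put $\bar M=I_2\otimes M$. By (8) and the symmetry of $K$,
$$
S_h-S_0=\bar MD\bar M+E, \tag{10}
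$$
where
$$
D=\tau\begin{pmatrix}h(B+B')&2B'\\2B&0\end{pmatrix},\qquad
E=\tau\begin{pmatrix}h(F+F')&2F'\\2F&0\end{pmatrix}.
$$
We have $\|D\|_2\le4\tau$, and the candidate entries of $D$ have absolute row sums at most $4\tau\sqrt m/J$. If $m>0$, take $T_0,T_1$ from Lemma A.4, independently of $\theta$. If $m=0$, set $T_0=T_1=0$.

Under the first prior, $\beta=0$ and the reduced-form errors $(\varepsilon+\beta\eta,\eta)$ are Gaussian with covariance $I/8+T_0$. Under the second, $\beta=h$ and their covariance is $I/8+T_1-D$. Condition both priors on $\|\theta\|\ge\mu$ and on the event in Lemma A.4(a).

For small $\tau$ both covariances lie between $I/16$ and $I/4$. Since $|\beta|\le1$, this gives $\operatorname{var}(e)\preceq I$. Each observation corresponds to two rows, so it has at most $m$ undeclared neighbours. Both priors are therefore supported on $\mathcal P_m(\mu)$.

*Step 3: the distance.* First compare the laws of $(My,MX)$. Under the first prior, removing the conditioning costs at most $0.01+1/n$ in TV, with the errors then drawn from $Q(T_0)$. Replacing $T_0$ by $T_1$ costs at most $4/n$. Conditioning $T_1$ on the event in Lemma A.4(a) costs at most $1/n$.

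Given $T_1$, the resulting law is centred Gaussian with covariance $\Omega=S_0+\bar M(I/8+T_1)\bar M$. By (10), the law under the second prior, before conditioning on $\|\theta\|\ge\mu$, has covariance $\Omega+E$. On the range of $\bar M$,
$$
\Omega\succeq\operatorname{diag}(I/16,\ I/16+LK).
$$
By (9), $h\|F\|_F\le5$. Moreover $\|(I/16+LK)^{-1/2}F\|_F\le5$. Therefore
$$
\|\Omega^{-1/2}E\Omega^{-1/2}\|_F\le32\tau\cdot5+8\sqrt2\,\tau\cdot5\le220\tau .
$$
For small $\tau$, the Gaussian Kullback–Leibler formula and Pinsker's inequality bound the distance between these two laws by $110\tau$. Conditioning on $\|\theta\|\ge\mu$ adds at most $0.01$. For small $\tau$ and large $n$, the total is below $0.05$.

Finally, give the coefficients on $W$ in the two reduced-form equations independent $N(0,s^2)$ priors. As $s\to\infty$, the distance between the two laws of $(y,X)$ tends to that between the laws of $(My,MX)$. For large $s$ it is at most $0.1$. Any estimator thus errs by at least $h/2$ with probability at least $0.45$ under one of the priors. The last claim of the theorem is Lemma A.2(iv). ∎

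### A.3 Proof of Theorem 2

(i) By the inequalities of Chebyshev and Markov and Lemma A.1, each of the following fails with probability at most $\alpha/3$:
$$
|\theta'A\varepsilon|\le\sqrt{3/\alpha}\,\|A'\theta\|,\qquad
\|A'\eta\|\le\sqrt{3/\alpha}\,\|A\|_F,\qquad
|\eta'A\varepsilon|\le3\sqrt2N_m(A)/\alpha .
$$
When all three hold, use $\|A'\theta\|\le\|A'X\|+\|A'\eta\|$ and $3+3\sqrt2\le8$ to conclude that $\beta\in CS_\alpha(A)$.

(ii) Put $t=(12/\alpha)^2$, so that $t\delta\le1$ and $N_m(A)\le3$. The ratio in (2) decreases when $\theta$ is scaled up. Hence, for $\|\theta\|\ge\mu$,
$$
S=\theta'A\theta\ge\frac{1+\|A_*'\theta\|^2}{\delta}+t\delta\|A_*\theta\|^2 .
$$
This implies $1\le\delta S$, $\|A_*'\theta\|\le\delta S/2$ and $\|A_*\theta\|\le S/(2\sqrt t)$. Since $\|A_*\|_2\le1$, we get $\|A'\theta\|\le\sqrt t\,\delta S$ and $\|A\theta\|\le S/\sqrt t$. Then (5) and $\mathrm E\|A'\eta\|\le\|A\|_F$ give
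$$
\mathrm E|X'A\varepsilon|\le2\sqrt t\,\delta S,\qquad
\mathrm E\|A'X\|\le2\sqrt t\,\delta S,\qquad
\mathrm E|X'AX-S|\le3S/\sqrt t .
$$
By Markov's inequality, with probability at least $1-\alpha$, we have $X'AX\ge S/2$ while $|X'A\varepsilon|$ and $\|A'X\|$ are at most $8\sqrt t\,\delta S/\alpha$. Now $\hat\beta_A-\beta=X'A\varepsilon/X'AX$, and $CS_\alpha(A)$ has length $2\{\sqrt{3/\alpha}\,\|A'X\|+8N_m(A)/\alpha\}/X'AX$. Both bounds follow.

(iii) By (5) and (6), both $X'A\varepsilon$ and $X'AX-S$ are $O_p(\sqrt{R_mS}+R_m)$, and $S\ge\mu^2$. ∎

### A.4 Proof of Theorem 4

Suppose first that there are no controls. Then $1/R_1$ is the maximum over $N_1(A)\le1$ of the minimum of $\langle A,K_0\rangle$ over $K_0=PK_0P\succeq0$ with unit trace. By the minimax theorem, one such $K_0$ satisfies $\langle A,R_1K_0\rangle\le N_1(A)$ for all $A$. By separation, $R_1K_0=B+F$ with $B\in\mathcal B_1$ and $\|F\|_F\le1$. This proves $\bar R\ge R_1$.

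For the main claim, take $K=B+F$ attaining $\bar R$, with $B$ and $F$ symmetrised. Then $K\preceq2P$. Multiply all three matrices by a constant $\tau\le1/32$ and keep their names. Now
$$
\sum_{j\ne i}|B_{ij}|\le\tau,\qquad \|F\|_F\le\tau,\qquad \|K\|_2\le\tfrac18,\qquad K_{ii}\le\frac1{16\log n}.
$$
For a symmetric matrix $H$ and $\xi\in\{-1,1\}^n$, define
$$
f_H(\xi)=\sum_{\mathcal M}\prod_{\{i,j\}\in\mathcal M}H_{ij}\xi_i\xi_j .
$$
The sum runs over all matchings, that is, all sets of disjoint pairs, including the empty set. Densities and the norm $\|\cdot\|_1$ refer to the uniform distribution on $\{-1,1\}^n$.

*Step 1: $f_B$ is a mixture over unknown pairs.* Let $w_{ij}=2|B_{ij}|$, and let $w(\mathcal M)$ be the product of the weights in $\mathcal M$. For a set $V$ of observations, let $z(V)$ be the sum of $(-1)^{|\mathcal M|}w(\mathcal M)$ over the matchings in $V$. For $i\in V$,
$$
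z(V)=z(V\setminus\{i\})-\sum_{j\in V\setminus\{i\}}w_{ij}\,z(V\setminus\{i,j\}).
$$
Since $\sum_{j\ne i}w_{ij}\le1/4$, induction on $|V|$ gives $z(V)\ge z(V\setminus\{i\})/2>0$.

Let $p(\mathcal M)=w(\mathcal M)z(V_{\mathcal M})$, where $V_{\mathcal M}$ is the set of observations that $\mathcal M$ leaves unmatched. Möbius inversion gives $\sum_{\mathcal M\supset\mathcal M'}p(\mathcal M)=w(\mathcal M')$ for every matching $\mathcal M'$. Taking $\mathcal M'$ empty shows that $p$ is a probability distribution. It uses only candidate pairs.

Draw $\mathcal M\sim p$. Let $H_{ij}=\operatorname{sign}(B_{ij})/2$ on the pairs of $\mathcal M$, and $H_{ij}=0$ elsewhere. For each matching, the expected product of its entries of $H$ equals the product of its entries of $B$. Hence
$$
\mathrm Ef_H=f_B,\qquad \mathrm Ef_{H+F}=f_K .
$$
Moreover, $f_H=\prod_{\{i,j\}\in\mathcal M}(1+H_{ij}\xi_i\xi_j)$ is a probability density. Under it $\xi$ has mean zero, independent clusters of size at most two, and covariance at most $3I/2$.

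*Step 2: $f_K$ is close to $f_B$.* Fix $\mathcal M$. Let $a_V$ be the sum, over the perfect matchings of $V$, of the products of the entries of $F$. Then
$$
f_{H+F}-f_H=\sum_{V\ne\emptyset}a_Vg_V,\qquad
g_V=\prod_{i\in V}\xi_i\prod_{\{i,j\}\in\mathcal M:\ i,j\notin V}(1+H_{ij}\xi_i\xi_j).
$$
Use the inner product $(g,g')\mapsto\mathrm E[gg'/f_H]$, with $\xi$ uniform. It factorises over the clusters.

On a pair $\{i,j\}$, the factor $1+H_{ij}\xi_i\xi_j$ has norm one and is orthogonal to $\xi_i$, $\xi_j$ and $\xi_i\xi_j$. These three have Gram matrix at most $2I$, because $1+H_{ij}\xi_i\xi_j\ge1/2$. On a singleton, $1$ and $\xi_i$ are orthonormal. The Gram matrix of the $g_V$ is therefore at most $\operatorname{diag}(2^{|V|})$. By the Cauchy–Schwarz inequality,
$$
\|f_{H+F}-f_H\|_1^2\le\sum_{V\ne\emptyset}2^{|V|}a_V^2 .
$$

The number $2^{|V|/2}a_V$ is the coefficient of $\prod_{i\in V}x_i$ in $\exp(x'Fx)$. The squared norm $\sum_\kappa\kappa!\,c_\kappa^2$ of a power series $\sum_\kappa c_\kappa x^\kappa$ is invariant under rotations of $x$. Diagonalising $F$ shows that it equals $\det(I-4F^2)^{-1/2}$ for this series. The last display is thus at most $\det(I-4F^2)^{-1/2}-1\le C\tau^2$. Averaging over $\mathcal M$ gives $\|f_K-f_B\|_1\le C\tau$.

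*Step 3: $f_K$ is close to a mixture over first stages.* Let $\vartheta\sim N(0,K)$. By Isserlis' formula,
$$
f_K(\xi)=\mathrm E\prod_i(1+\vartheta_i\xi_i).
$$
When $\max_i|\vartheta_i|\le1$, the product is the density of independent signs with mean $\vartheta$. In general its $\|\cdot\|_1$ norm is $\prod_i\max\{1,|\vartheta_i|\}$. This is at most $\exp(d^2)$, where $d$ is the Euclidean distance from $\vartheta$ to $[-1/2,1/2]^n$, because $\log x\le(x-1/2)^2$ for $x\geq1$.

A union bound gives $\Pr(d>0)\le2/n$. So $d$ has median zero, and Gaussian concentration yields $\Pr(d>s)\le\exp\{-s^2/(2\|K\|_2)\}\le\exp(-4s^2)$. Consequently $\mathrm E\exp(2d^2)\le2$.

Let $\mathcal E$ be the event that $d=0$ and $\|\vartheta\|^2\ge c_1\operatorname{tr}K$. By (4), $\Pr(\mathcal E^c)\le2/n+2\sqrt{c_1}$. By the Cauchy–Schwarz inequality, the mixture conditional on $\mathcal E$ is within $\{2\Pr(\mathcal E^c)\}^{1/2}+\Pr(\mathcal E^c)$ of $f_K$ in $\|\cdot\|_1$. For small $\tau$ and $c_1$ and large $n$, it is within $\epsilon$ of $f_B$.

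*Step 4: the IV model.* Set $X=\xi/2$ and $y=\beta_1X+u$, where $u\sim N(0,I/8)$ is independent of $\xi$.

Under each component of the mixture in Step 3, model (1) holds with independent observations, $\beta=\beta_1$ and $\theta=\vartheta/2\in\mathcal L$. Here $\|\theta\|^2\ge c_1\tau\bar R/4$.

Under each component of $f_B$, it holds with $\beta=\beta_0$, $\Pi=0$, $\eta=\xi/2$ and $\varepsilon=(\beta_1-\beta_0)\xi/2+u$. The clusters have size at most two, and $\operatorname{var}(e)\preceq(3/4+1/8)I$.

The test rejects with probability at most $\alpha$ under $f_B$. Its average power under the mixture in Step 3 is therefore at most $\alpha+\epsilon$, and so is its power under some component. ∎

### A.5 Proof of Corollary 5

(i) Let $\ddot P$ be $P$ with its cluster blocks deleted. Then $\theta'\ddot P\theta\ge c_0\|\theta\|^2$ on $\mathcal L$, $\|\ddot P\|_2\le1$ and $N_0(\ddot P)=\|\ddot P\|_F\le\sqrt k$. Apply Lemma A.2(i) and (iii). If each instrument is nonzero in only one cluster, then $P\in\mathcal B_0$. Every $A$ feasible in (3) then has $N_0(A)\ge\langle A,P\rangle\ge k$.

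(ii) The matrix $\min\{1,\sqrt m/\omega\}P$ belongs to $\mathcal B_m$, which gives the lower bound in the same way. In a saturated design $P$ is a cell-averaging matrix or a difference of two such matrices, so $\omega\le2$. Apply Lemma A.2(i), and Lemma A.2(iii) with $A=P$.

In both parts, (5) shows that $\hat\beta_A$ with the stated $A$ attains the rate when it tends to zero.

(iii) We have $\omega\le\max_i\sqrt{nP_{ii}}\le\sqrt{Ck}$, so the lower bound follows from (ii). Let $\dot P$ be $P$ with its diagonal deleted. Then $2\dot P$ is feasible in (3), and
$$
N_m(2\dot P)\le2\sqrt k+2\,\frac{\lambda\sqrt k}{n}\,n\sqrt m\le4\lambda\sqrt{km}.
$$
Together with $R_m\le2k$, this proves the upper bound. ∎
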